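\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\la{\lambda}
\newcommand\Ac{\mathcal A}
\newcommand\Bc{\mathcal B}
\newcommand\Fc{\mathcal F}
\newcommand\Ic{\mathcal I}
\newcommand\Jc{\mathcal J}
\newcommand\Kc{\mathcal K}
\newcommand\Mc{\mathcal M}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\spec{\operatorname{sp}}
\newcommand\av{\operatorname{av}}
\newcommand\taut{\tilde\tau}
\newcommand\Vt{\widetilde V}

\begin{document}

\title[Sharp perturbation formulas for positive traces]{Sharp perturbation formulas of all orders for positive traces on operator ideals}
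\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct spectral shift measures of every order $n$ for any positive trace $\tau$ on any ideal of a von Neumann algebra, and for pairs of self-adjoint, dissipative or contractive operators. The ideal need not carry a norm. For a self-adjoint perturbation $V$ the total variation is at most $\tau(|V|^n)/n!$, which is sharp, and the measure is positive if $n$ is even or $V\ge0$. For general $V$ and even $n$ the best bound is larger by exactly the factor $\binom{n-1}{n/2}$. For odd $n$ we find the best bound up to an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

This paper aims at trace formulas that hold in every order, for every positive trace, and with the best constants. Let $\tau$ be a positive trace on an ideal $\Ic$ of a von Neumann algebra. For an operator $H_0$ and a perturbation $V$ with $|V|^n\in\Ic$, consider the Taylor remainder
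\[
R_n(f;H_0,V)=f(H_0+V)-\sum_{k=0}^{n-1}\frac1{k!}\,\frac{d^k}{dt^k}\bigg|_{t=0}f(H_0+tV).
\]
A \emph{spectral shift measure of order $n$} is a finite measure $\mu_n$ such that
\begin{equation}\label{tf}
\tau\big(R_n(f;H_0,V)\big)=\int_\Omega f^{(n)}(\la)\,\mu_n(d\la).
\end{equation}
Here $\Omega\subseteq\R$ for self-adjoint and dissipative operators, and $\Omega=\mathbb T$ for contractions.

For the standard trace and self-adjoint operators, \eqref{tf} is due to Krein \cite{Krein} for $n=1$, to Koplienko \cite{Kop} for $n=2$, and to Potapov, Skripka and Sukochev \cite{PSS} for $n\ge3$. Contractions are treated in \cite{PSSc}. The constants in these last two papers are not specified. Dykema and Skripka \cite{DS} proved \eqref{tf} for $n=1,2$ when $\tau$ is a bounded positive trace on a normed ideal of a semifinite factor, for instance a Dixmier trace. Potapov, Sukochev, Usachev and Zanin \cite{PSUZ} obtained all orders for self-adjoint operators and two particular ideals, $\mathcal L_{1,\infty}$ and $\mathcal M_{1,\infty}$, with bounds in terms of the ideal (quasi-)norm of $V$. More recently, Pradhan and Skripka \cite{PS} deduced from Hein\"avaara's theorem on tracial joint spectral measures \cite{Hei} that, for the standard trace and self-adjoint operators, $\mu_n\ge0$ if $n$ is even or $V\ge0$. P\u aunescu, R\u adulescu and Thom \cite{PRT} extended Hein\"avaara's theorem to finite von Neumann algebras.

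We prove \eqref{tf} for all $n$, all ideals and all positive traces, for self-adjoint, dissipative and contractive pairs (see Theorem \ref{mt}). The functions $f$ are rational in general, and may be taken from larger classes when the ideal is complete (see Proposition \ref{smooth}). If $V=V^*$, then $\mu_n$ can be chosen real, with positive and negative parts satisfying
\begin{equation}\label{sa}
\|\mu_n^\pm\|\le\frac1{n!}\,\tau\big((V^n)_\pm\big),
\end{equation}
even when $H_0$ is not self-adjoint. Thus $\|\mu_n\|\le\tau(|V|^n)/n!$, which cannot be improved, and $\mu_n\ge0$ if $n$ is even or $V\ge0$.

For general $V$ the constant is different. Put $\beta_n=\binom{n-1}{\lfloor n/2\rfloor}$. We show that
\begin{equation}\label{nsa}
\|\mu_n\|\le\frac{c_n}{n!}\,\tau(|V|^n),\qquad
c_n=\begin{cases}\beta_n&\text{if $n=1$ or $n$ is even,}\\ \frac\pi2\,\beta_n&\text{if $n\ge3$ is odd.}\end{cases}
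\end{equation}
For $n=1$ this improves the bound $\tau(|\re V|)+\tau(|\im V|)$ of \cite{DS} to $\tau(|V|)$. For $n=1$ and for every even $n$ the constant $c_n$ is optimal, both for the standard trace and for each Dixmier trace (see Theorem \ref{opt}). For odd $n\ge3$ we do not find the exact constant; we prove that it lies between $\frac n{n+1}\beta_n$ and $\frac\pi2\beta_n$. In particular, passing from self-adjoint to general perturbations costs a factor of order $2^n/\sqrt n$. As far as we know, \eqref{nsa} is new for $n\ge3$ even for matrices.

The proof has three parts. First, we approximate an arbitrary positive trace, on words of degree $n$ in $V$, by finite traces. Second, for a finite trace we carry a positivity property of self-adjoint pairs, which goes back to \cite{Hei,DLV,PRT}, over to dissipative and contractive operators by the maximum principle and Julia's inequality. Third, we pass to general $V$ through the operators $\re(e^{i\theta}V)$. Optimality is proved by iterating the Riesz projection.

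Section \ref{prelim} collects preliminaries and contains the reduction to finite traces. Section \ref{exist} proves the trace formula and the bounds. Section \ref{props} treats larger classes of functions and the optimality of \eqref{nsa}.

\section{Preliminaries}\label{prelim}

\subsection{On ideals and traces}

Let $\Bc$ be a von Neumann algebra and $\Ic$ a two-sided ideal of $\Bc$, not necessarily closed. A \emph{trace} on $\Ic$ is a linear functional $\tau$ with $\tau(AY)=\tau(YA)$ for $A\in\Bc$, $Y\in\Ic$. It is \emph{positive} if it is nonnegative on positive elements. A \emph{finite trace} is a positive trace defined on the whole algebra. Traces are never assumed normal or faithful.

We use the following standard facts. The ideal $\Ic$ is self-adjoint, is spanned by its positive elements, and contains $Z$ whenever $0\le Z\le Y\in\Ic$. If $ZZ^*\in\Ic$, then $Z^*Z\in\Ic$ and $\tau(Z^*Z)=\tau(ZZ^*)$. If $\tau$ and $Y\in\Ic$ are positive, then $A\mapsto\tau(AY)$ is a positive functional on $\Bc$. Hence, for positive $\tau$,
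\begin{equation}\label{bound}
|\tau(AYB)|\le\|A\|\,\|B\|\,\tau(|Y|)\qquad(A,B\in\Bc,\ Y\in\Ic).
\end{equation}
Let $l(A)$ be the range projection of $A$. For projections $P,Q$ we have $l(AP)\precsim P$ and $P\vee Q-P\precsim Q$. So the set of projections in $\Ic$ is stable under $P\mapsto l(AP)$ and under finite suprema.

A finite trace $\sigma$ satisfies H\"older's inequality, as one sees in its GNS representation. It also satisfies
\begin{equation}\label{rota}
\spec(Z)\subseteq\{\im\la\ge0\}\quad\Longrightarrow\quad\im\sigma(Z)\ge0.
\end{equation}
Indeed, if the spectral radius of $Y$ is less than $1$ and $B=(\sum_{j\ge0}Y^{*j}Y^j)^{1/2}$, then $\|BYB^{-1}\|\le1$ (Rota's argument). Thus $|\sigma(Y)|$ is at most $\sigma(I)$ times the spectral radius of $Y$, for every $Y$. Apply this to $Y=Z-iy$ and let $y\to+\infty$.

\subsection{On operator derivatives}

\begin{defi}\label{cases}
We consider sets $\Gamma\subseteq\C$ of three kinds, and call an operator $T$ affiliated with $\Bc$ \emph{admissible} as follows.
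\begin{enumerate}[(i)]
\item $\Gamma$ is a closed interval of $\R$, possibly unbounded, and $T=T^*$ has spectrum in $\Gamma$.
\item $\Gamma$ is the closed upper half-plane, and $T$ is maximal dissipative.
\item $\Gamma$ is the closed unit disc, and $\|T\|\le1$.
\end{enumerate}
Let $\Omega$ be the boundary of $\Gamma$ in $\C$, that is, $\Gamma$, $\R$ or $\mathbb T$. Let $\Fc$ be the space of rational functions bounded on $\Gamma$, and let $\Fc_0=\Fc\cap C_0(\Omega)$.
\end{defi}

The space $\Fc$ is spanned by the powers of the \emph{basic functions}: these are $r(\la)=(z-\la)^{-1}$ with $z\notin\Gamma$ and, if $\Gamma$ is bounded, $r(\la)=\la$. If $f\in\Fc$ and $n\ge1$, then $f^{(n)}\in\Fc_0$. For $f=r^k$, the derivative $\frac{d^n}{dt^n}\big|_{t=0}f(T+tV)$ is a finite linear combination, with coefficients independent of $T$ and $V$, of words
\begin{equation}\label{word}
r(T)^{k_0}\,V\,r(T)^{k_1}\cdots V\,r(T)^{k_n}.
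\end{equation}

Now let $\sigma$ be a finite trace on a von Neumann algebra $\Ac$, and let $T,V\in\Ac$. Put $G_k(z)=\sigma\big(((z-T)^{-1}V)^k\big)$ for $k\ge1$. By cyclicity, $\sigma\big(((z-T)^{-1}V)^k(z-T)^{-1}\big)=-G_k'(z)/k$. Cauchy's formula and an integration by parts give, for $f$ holomorphic near $\spec(T)$,
\begin{equation}\label{cauchy}
\sigma\bigg(\frac{d^k}{dt^k}\bigg|_{t=0}f(T+tV)\bigg)=\frac{(k-1)!}{2\pi i}\oint f'(z)\,G_k(z)\,dz.
\end{equation}
If $g$ is holomorphic on a convex open set containing $\spec(T)$ and $k\ge0$, we write $\Phi_k(T,V;g)$ for the left-hand side of \eqref{cauchy} with $f^{(k)}=g$. It does not depend on the choice of $f$. It is holomorphic in $T$, and continuous in $g$ for locally uniform convergence. From the definition and \eqref{cauchy},
\begin{align}
\Phi_k(aT+b,V;g)&=\Phi_k\big(T,V;g(a\la+b)\big),\qquad \Phi_k(T,V;1)=\sigma(V^k),\label{aff}\\
\Phi_k\big(T,V;(\la+s)^{-k}\big)&=\sigma\big(((T+s)^{-1}V)^k\big).\label{res}
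\end{align}

\subsection{Reduction to finite traces}\label{red}

Let $\tau$ be a positive trace on $\Ic$. Let $\Mc$ be the von Neumann algebra of bounded sequences $(Y_j)_{j\ge0}$ in $\Bc$. It contains $\Bc$ as the constant sequences. The next lemma is in the spirit of Pietsch's description of traces by dyadic representations \cite{Pie} (see also \cite{LU}).

\begin{lemma}\label{seq}
Let $0<\rho<1$ and let $P=(P_j)_{j\ge0}$ be a sequence of mutually orthogonal projections with $D=\sum_j\rho^jP_j\in\Ic$. Let $\Jc$ be the ideal of $\Mc$ generated by $P$. Then $\Sigma(Y)=\sum_j\rho^jY_j$ lies in $\Ic$ for every $Y\in\Jc$, and $\taut=\tau\circ\Sigma$ is a positive trace on $\Jc$.
\end{lemma}

\begin{proof}
Let $B\in\Mc$ with $\|B\|\le1$. Put $F_j=\bigvee_{i\le j}l(B_iP_i)$ and $F_{-1}=0$. Since $F_j-F_{j-1}\precsim P_j$, there is a partial isometry $U\in\Bc$ with $U^*P_jU=F_j-F_{j-1}$ for all $j$. Therefore
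\[
0\le\Sigma(BPB^*)\le\sum_j\rho^jF_j=\frac1{1-\rho}\sum_j\rho^j(F_j-F_{j-1})=\frac{U^*DU}{1-\rho}.
\]
By polarization, the elements $BPB^*$ span $\Jc$. So $\Sigma(\Jc)\subseteq\Ic$, and $\taut$ is a positive functional. The Cauchy--Schwarz inequality gives
\begin{equation}\label{crude}
|\taut(BPC)|\le(1-\rho)^{-1}\|B\|\,\|C\|\,\tau(D)\qquad(B,C\in\Mc).
\end{equation}

Fix $B\in\Mc$ and $m\ge1$. For $0\le s<m$ put $Z_s=\sum_{j\equiv s\ (\mathrm{mod}\ m)}\rho^{j/2}B_jP_j$. Then
\[
\sum_sZ_sZ_s^*=\Sigma(BPB^*),\qquad \sum_sZ_s^*Z_s=\Sigma(PB^*BP+CP+PC^*),
\]
where $C_j=\sum_{k\ge1}\rho^{km/2}P_{j+km}B_{j+km}^*B_j$. The two sums have the same trace, and $\|C\|\to0$ as $m\to\infty$. By \eqref{crude}, $\taut(BPB^*)=\taut(PB^*BP)$. Polarization gives $\taut(BPC)=\taut(PCBP)$ for all $B,C\in\Mc$. Hence $\taut(A\cdot BPC)=\taut(PCABP)=\taut(BPC\cdot A)$ for $A\in\Mc$.
\end{proof}

The following proposition replaces $V$ by an operator whose support has finite trace.

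\begin{prop}\label{transfer}
Let $V\in\Bc$ satisfy $|V|^n\in\Ic$. Then $A_0VA_1\cdots VA_n\in\Ic$ for all $A_0,\dots,A_n\in\Bc$. Moreover, for every $m\ge1$ there are a positive trace $\taut$ on an ideal $\Jc$ of $\Mc$, a projection $P\in\Jc$, and an element $\Vt=\Vt P$ of $\Mc$ such that $\taut(|\Vt|^n)=\tau(|V|^n)$ and, for all $A_0,\dots,A_n\in\Bc$,
\begin{equation}\label{err}
\big|\tau(A_0VA_1\cdots VA_n)-\taut(A_0\Vt A_1\cdots\Vt A_n)\big|\le\frac{n^22^n}m\,\tau(|V|^n)\prod_{i=0}^n\|A_i\|.
\end{equation}
If $V=V^*$, then $\Vt=\Vt^*$ and $\taut((\Vt^n)_\pm)=\tau((V^n)_\pm)$.
\end{prop}

\begin{proof}
We may assume $\|V\|\le1$ and $\|A_i\|\le1$. For $k\ge0$ let $E_k$ be the spectral projection of $|V|$ for $(2^{-k-1},2^{-k}]$. Then $D_0=\sum_k2^{-kn}E_k\le2^n|V|^n$, so Lemma \ref{seq} applies to $(E_k)$ with $\rho=2^{-n}$. Let $B_k,C_k$ be contractions and $0\le a_k\le1$. By that lemma, and by \eqref{bound} for the trace it provides, the operator $Y=\sum_k2^{-kn}a_kB_kE_kC_k$ lies in $\Ic$ and
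\begin{equation}\label{series}
|\tau(Y)|\le\tau\Big(\sum_k2^{-kn}a_kE_k\Big).
\end{equation}

Put $V_k=V\sum_{l\ge k}E_l$, so that $\|V_k\|\le2^{-k}$. Expand each letter $V$ in our word as $\sum_kVE_k$. Group the terms by the smallest index $k$ and the first position $i$ at which it occurs. This gives
\begin{equation}\label{expand}
A_0VA_1\cdots VA_n=\sum_{i=1}^n\sum_{k\ge0}A_0V_{k+1}\cdots V_{k+1}A_{i-1}\,(VE_k)\,A_iV_k\cdots V_kA_n.
\end{equation}
Each inner sum has the form of $Y$, which proves the first assertion.

For $s\in\{0,\dots,m-1\}$, divide the indices into blocks by setting $j(k)=\lfloor(k+s)/m\rfloor$. Let $P_j=\sum_{j(k)=j}E_k$, and let $k+\delta(k)$ be the first index of the block following that of $k$. The operator
\[
W=\sum_jA_0VP_jA_1\cdots VP_jA_n
\]
has the expansion \eqref{expand} with each $V_k$ and $V_{k+1}$ multiplied on the right by $P_{j(k)}$. Each such multiplication changes the factor by $V_{k+\delta(k)}$. Changing one factor at a time, we write $A_0V\cdots VA_n-W$ as a sum of $n(n-1)$ operators of the form $Y$, with $a_k=2^{-\delta(k)}$.

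As $s$ varies, $\delta(k)$ takes each of the values $1,\dots,m$ once. So the average of $a_k$ over $s$ is at most $1/m$. We can therefore fix $s$, independently of the $A_i$, so that the right-hand side of \eqref{series} is at most $\tau(D_0)/m$.

Finally, apply Lemma \ref{seq} to $P=(P_j)$ with $\rho=2^{-mn}$. This is allowed because $\sum_j\rho^jP_j\le2^{mn}D_0$. The sequence $\Vt=(2^{mj}VP_j)_j$ is bounded by $2^m$. We have $\Sigma(A_0\Vt\cdots\Vt A_n)=W$, which gives \eqref{err}, and $\Sigma(|\Vt|^n)=|V|^n$. If $V=V^*$, then $V$ commutes with each $P_j$, so $\Vt=\Vt^*$ and $\Sigma((\Vt^n)_\pm)=(V^n)_\pm$.
\end{proof}

\section{Existence of spectral shift measures}\label{exist}

\begin{hyp}\label{hyp}
Let $\tau$ be a positive trace on an ideal $\Ic$ of a von Neumann algebra $\Bc$, and let $n\ge1$. Let $\Gamma$, $\Omega$, $\Fc$ be as in one of the cases of Definition \ref{cases}. Let $V\in\Bc$ satisfy $|V|^n\in\Ic$, and let $H_0$ and $H_0+V$ be admissible.
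\end{hyp}

\begin{thm}\label{mt}
Assume Hypotheses \ref{hyp}. Then $R_n(f;H_0,V)\in\Ic$ for all $f\in\Fc$. There is a finite complex Borel measure $\mu_n$ on $\Omega$ that satisfies \eqref{tf} for all $f\in\Fc$ and obeys the bound \eqref{nsa}. If $V=V^*$, then $\mu_n$ can be chosen real and satisfying \eqref{sa}. In case \textup{(i)} the measure is unique.
\end{thm}

\begin{remark}
If $\Gamma$ is bounded, then $f(\la)=\la^n$ gives $\mu_n(\Omega)=\tau(V^n)/n!$. So in that case \eqref{sa} is an equality whenever $V=V^*$ and $V^n\ge0$.
\end{remark}

In the next three lemmas, $\sigma$ is a finite trace on a von Neumann algebra $\Ac$. In the first two we fix $X=X^*\in\Ac$ and a real polynomial $q(v)=\sum_kq_kv^k$ that is nonnegative and convex on $J=[-\|X\|,\|X\|]$, and we put
\[
\Phi^q(T;g)=\sum_kq_k\,\Phi_k(T,X;g).
\]
By \eqref{aff}, $\Phi^q(T;1)=\sigma(q(X))$.

The first lemma is a form of the positivity discovered by Hein\"avaara \cite{Hei}. Its proof uses a Herglotz function made from a Riesz idempotent, a device found in \cite{DLV} for matrices and in \cite{PRT} for finite von Neumann algebras. We include the argument because we need this particular statement.

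\begin{lemma}\label{pos}
If $H=H^*\in\Ac$, then there is a positive measure $\mu$ on the convex hull of $\spec(H)$ such that $\Phi^q(H;g)=\int g\,d\mu$ for all $g$ holomorphic near this interval.
\end{lemma}

\begin{proof}
The mass of $\mu$ must be $\sigma(q(X))$. By norm approximation and weak$^*$ compactness, we may therefore assume that $H=\sum_jh_je_j$ has finite spectrum $h_1<\dots<h_N$.

Let $k\ge2$. Then $G_k(z)=\sum_j\sum_{l=1}^kc_{jl}(z-h_j)^{-l}$ with $c_{jk}=\sigma((e_jX)^k)$. By \eqref{cauchy},
\[
\Phi_k(H,X;g)=(k-1)!\sum_{j,l}c_{jl}\frac{f^{(l)}(h_j)}{(l-1)!}.
\]
Choose $f$ to vanish to order $k$ at $h_1$. Then $f^{(l)}(h_j)=\int_{h_1}^{h_j}\frac{(h_j-h)^{k-1-l}}{(k-1-l)!}g(h)\,dh$ for $l<k$, and we obtain
\begin{gather}
\Phi_k(H,X;g)=\sum_jg(h_j)\,\sigma\big(e_j(e_jXe_j)^k\big)+\int_{h_1}^{h_N}g(h)\,\omega_k(h)\,dh,\label{dens}\\
\omega_k(h)=(k-1)\sum_{h_j>h}\operatorname*{Res}_{z=h_j}\,(z-h)^{k-2}G_k(z).\nonumber
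\end{gather}
Formula \eqref{dens} also holds for $k=0,1$, with $\omega_0=\omega_1=0$. The atoms of $\Phi^q$ thus have masses $\sigma(e_jq(e_jXe_j))\ge0$. It remains to prove that $\sum_kq_k\omega_k(h)\ge0$ for real $h\notin\spec(H)$.

Put $K=H-h$ and $S=K^{-1}$. For $\im v>0$ and real $\la$, the operator $v-X-\la K$ has imaginary part $\im v$, so it is invertible. Hence $S(v-X)$ has no real spectrum. Let $\phi(\la)=\la$ for $\im\la>0$ and $\phi(\la)=0$ for $\im\la<0$. Then
\[
\Lambda(v)=\sigma\big(\phi(S(v-X))\big)
\]
is holomorphic for $\im v>0$, and $\im\Lambda\ge0$ by \eqref{rota}.

Similarly, $S(I-tX)$ has no spectrum on the imaginary axis when $|t|\,\|X\|<1$. Let $\psi(\la)=\la$ for $\re\la>0$ and $\psi(\la)=0$ for $\re\la<0$. Then
\[
F(t)=\sigma\big(\psi(S(I-tX))\big)=\sum_{k\ge0}F_kt^k
\]
is holomorphic in that disc. It is real for real $t$, since $S(I-tX)$ is then similar to $(I-tX)^{1/2}S(I-tX)^{1/2}$. The identity $\Lambda(v)=vF(1/v)$ is clear for $v=iy$ with $y>\|X\|$. So it holds whenever $\im v>0$ and $|v|>\|X\|$, and $\Lambda$ extends across $\R\setminus J$ with real values. By Herglotz's theorem,
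\[
\Lambda(v)=F_0v+F_1+\int_J\frac{\nu(ds)}{s-v}
\]
for a finite positive measure $\nu$. Thus $F_k=-\int s^{k-2}\,\nu(ds)$ for $k\ge2$.

On the other hand, apply \eqref{cauchy} to $S$, $-SX$ and $\psi$, and substitute $z=1/\la$. Since $-(\la-S)^{-1}S=z(z-K)^{-1}$, we get
\[
F_k=-\frac1k\cdot\frac1{2\pi i}\oint z^{k-2}\,\sigma\big(((z-K)^{-1}X)^k\big)\,dz=-\frac{\omega_k(h)}{k(k-1)},
\]
where the contour surrounds the positive spectrum of $K$. Consequently $\sum_kq_k\omega_k(h)=\int_Jq''\,d\nu\ge0$.
\end{proof}

\begin{lemma}\label{pos2}
If $T\in\Ac$ is admissible, then there is a positive measure $\mu$ on $\Omega$, of mass $\sigma(q(X))$, such that $\Phi^q(T;g)=\int g\,d\mu$ for all $g\in\Fc$.
\end{lemma}

\begin{proof}
Case (i) is Lemma \ref{pos}. For $A\in\Ac$ with $\re A\ge\delta>0$, put $\Psi(A)=\Phi^q(A;1/\la)$. We claim that
\begin{equation}\label{accr}
\re\Psi(A)\ge0.
\end{equation}
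For $k\ge2$ we have $1/\la=(k-1)\int_0^\infty s^{k-2}(\la+s)^{-k}\,ds$. Together with \eqref{res} and $\|(A+s)^{-1}\|\le(\delta+s)^{-1}$, this gives $|\Phi_k(A,X;1/\la)|\le\sigma(I)\|X\|^k/\delta$. The same bound is clear for $k=0,1$. Hence
\[
u(\zeta)=\Psi\big(\delta+i\im A+\zeta(\re A-\delta)\big)
\]
is bounded and holomorphic on the closed half-plane $\re\zeta\ge0$. On the imaginary axis, \eqref{aff} gives $u(\zeta)=\Phi^q(H;(\delta+i\la)^{-1})$ for some self-adjoint $H$, and this has nonnegative real part by Lemma \ref{pos}. By the Poisson formula, $\re u(1)\ge0$, which is \eqref{accr}.

In case (ii), apply \eqref{accr} to $A=-i(T-z)$ with $\im z<0$. We find that $m(z)=\Phi^q(T;(\la-z)^{-1})$ has $\im m\le0$ in the lower half-plane. Also $-zm(z)\to\sigma(q(X))$ as $z\to\infty$. So $m(z)=\int(\la-z)^{-1}\mu(d\la)$ for a positive measure $\mu$ on $\R$ of mass $\sigma(q(X))$. Differentiating in $z$ gives the assertion.

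In case (iii), let $|\zeta|<1$. The operator $S=(I-\zeta T)^{-1}-\frac12$ satisfies $\re S\ge0$. By \eqref{accr}, the holomorphic function $w(z)=\Psi((z+S)^{-1})$ has nonnegative real part for $\re z>0$. By \eqref{aff},
\[
w(z)/z=\Psi\big((I+S/z)^{-1}\big)\longrightarrow\Psi(I)=\sigma(q(X))\qquad(z\to+\infty).
\]
Julia's inequality, which is immediate from the Herglotz representation, gives $\re w(z)\ge\sigma(q(X))\re z$. At $z=\frac12$ this reads $2\re\Psi(I-\zeta T)\ge\sigma(q(X))$, that is,
\[
\re\Phi^q\Big(T;\frac{1+\zeta\la}{1-\zeta\la}\Big)\ge0.
\]
Herglotz's theorem for the disc yields a positive measure $\mu$ on $\mathbb T$ with $\Phi^q(T;\la^j)=\int\la^j\,d\mu$ for all $j\ge0$. The assertion follows by expanding $g$ in a power series.
\end{proof}

We write $\av$ for the average over $\theta\in[0,2\pi]$.

\begin{lemma}\label{fin}
Let $T\in\Ac$ be admissible, let $V\in\Ac$, and let $n\ge1$.
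\begin{enumerate}[(a)]
\item If $V=V^*$, there are positive measures $\mu^\pm$ on $\Omega$ with $\|\mu^\pm\|\le\sigma((V^n)_\pm)$ such that $\Phi_n(T,V;g)=\int g\,d(\mu^+-\mu^-)$ for $g\in\Fc_0$.
\item In cases \textup{(ii)} and \textup{(iii)} there is a measure $\mu$ on $\Omega$ with $\|\mu\|\le c_n\,\sigma(|V|^n)$ such that $\Phi_n(T,V;g)=\int g\,d\mu$ for $g\in\Fc_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For even $n$, apply Lemma \ref{pos2} with $X=V$ and $q(v)=v^n$. For odd $n$, choose polynomials $p$ converging to $|v|^n$ uniformly on $J$ such that both $q_\pm=\frac12(p\pm v^n)$ are nonnegative and convex on $J$. For $n=1$ the Bernstein polynomials of $|v|$ will do. For $n\ge3$, let $p''$ approximate $n(n-1)|v|^{n-2}$ from above, with $p(0)=p'(0)=0$. Then $\Phi_n=\Phi^{q_+}-\Phi^{q_-}$ and $\sigma(q_\pm(V))\to\sigma((V^n)_\pm)$. Apply Lemma \ref{pos2} and take weak$^*$ limits.

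(b) For $n=1$, von Neumann's inequality and \eqref{bound} give
\[
|\Phi_1(T,V;g)|=|\sigma(g(T)V)|\le\|g\|_\infty\,\sigma(|V|),
\]
and the Hahn--Banach theorem applies.

Let $n\ge2$ and $X_\theta=\re(e^{i\theta}V)$. By (a), $\Phi_n(T,X_\theta;\cdot)$ is represented by a real measure $\mu_\theta$ with $\|\mu_\theta\|\le\sigma(|X_\theta|^n)$, and $\mu_\theta\ge0$ if $n$ is even. For $g\in\Fc_0$, the function $\theta\mapsto\int g\,d\mu_\theta$ is a trigonometric polynomial of degree at most $n$, in which $e^{in\theta}$ has coefficient $2^{-n}\Phi_n(T,V;g)$. The measures $\mu_\theta$ are real and uniformly bounded, and $\Fc_0+\overline{\Fc_0}$ is dense in $C_0(\Omega)$. It follows that $\mu_\theta=\sum_{|j|\le n}e^{ij\theta}\nu_j$ for some measures $\nu_j$. The measure $\mu=2^n\nu_n$ represents $\Phi_n(T,V;\cdot)$.

A real trigonometric polynomial $p$ of degree at most $n$ satisfies
\[
2\re\big(e^{in\theta}\hat p(n)\big)=\frac1{2n}\sum_{l=0}^{2n-1}(-1)^lp\Big(\theta+\frac{\pi l}n\Big),\qquad
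\hat p(0)=\frac1{2n}\sum_{l=0}^{2n-1}p\Big(\theta+\frac{\pi l}n\Big).
\]
Averaging absolute values in the first identity gives $|\hat p(n)|\le\frac\pi4\av|p|$. Comparing the two gives $|\hat p(n)|\le\frac12\av p$ if $p\ge0$. Apply these bounds pointwise to the densities of $\mu_\theta$ with respect to $\sum_j|\nu_j|$. We obtain
\[
\|\mu\|\le2^{n-1}\av\sigma(X_\theta^n)\quad(n\text{ even}),\qquad
\|\mu\|\le\frac\pi2\,2^{n-1}\av\sigma(|X_\theta|^n)\quad(n\text{ odd}).
\]

For even $k$, the operator $2^k\av X_\theta^k$ is a sum of $\binom k{k/2}$ words of length $k$ in $V$ and $V^*$. So for even $n$, H\"older's inequality gives $\|\mu\|\le\frac12\binom n{n/2}\sigma(|V|^n)=\beta_n\sigma(|V|^n)$.

For odd $n$, put $Y=\frac12(|V|+|V^*|)$. If $V=U|V|$ is the polar decomposition, then $(e^{i\theta}U\mp I)|V|(e^{i\theta}U\mp I)^*\ge0$ shows that $\pm X_\theta\le Y$. Hence
\[
\sigma(|X_\theta|^n)=\sigma\big((X_\theta)_+^{n-1}X_\theta\big)-\sigma\big((X_\theta)_-^{n-1}X_\theta\big)\le\sigma(X_\theta^{n-1}Y).
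\]
Taking $k=n-1$ above and using H\"older's inequality, we get $\|\mu\|\le\frac\pi2\beta_n\sigma(|V|^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Let $\Kc$ be the set of functionals $f\mapsto\int f^{(n)}d\mu$ on $\Fc$, where $\mu$ ranges over the following measures. If $V=V^*$, we take $\mu=\mu^+-\mu^-$ with $\mu^\pm\ge0$ and $\|\mu^\pm\|\le\tau((V^n)_\pm)$. Otherwise we take all $\mu$ with $\|\mu\|\le c_n\tau(|V|^n)$. The set $\Kc$ is convex. It is compact under pointwise convergence, because $f^{(n)}\in C_0(\Omega)$. We claim that, for every admissible $T$, the functional
\begin{equation}\label{der}
f\longmapsto\tau\bigg(\frac{d^n}{dt^n}\bigg|_{t=0}f(T+tV)\bigg)
\end{equation}
belongs to $\Kc$. It suffices to approximate it by elements of $\Kc$ on finitely many functions. These involve finitely many words \eqref{word}, say with $k_0+\dots+k_n\le d$. We make three replacements.

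First, by Proposition \ref{transfer}, we may replace $\tau$ and $V$ by $\taut$ and $\Vt$ with an arbitrarily small error. The quantities that define $\Kc$ do not change.

Second, since $\Vt\in\Jc$, the trace of a word now depends continuously on the operators $r(T)$, by \eqref{bound}. So we may replace $T$ by a bounded admissible operator. In case (i), truncate $T$ by the functional calculus. In case (ii), use $T_\varepsilon=\frac i\varepsilon\big(I-(I-i\varepsilon T)^{-1}\big)$. This operator is dissipative, since $(I-i\varepsilon T)^{-1}$ is a contraction. For $\im z<0$ and $z_\varepsilon=z/(1+i\varepsilon z)$,
\[
(z-T_\varepsilon)^{-1}=\frac{(1-i\varepsilon z_\varepsilon)(z_\varepsilon-T)^{-1}+i\varepsilon}{1+i\varepsilon z}\longrightarrow(z-T)^{-1}
\]
in norm as $\varepsilon\downarrow0$.

Third, let $P'=P\vee l(\Vt)$. Let $Q$ be the supremum of the projections $l(r(T)^kP')$, over $0\le k\le d$ and the basic functions $r$ involved. Then $Q\in\Jc$, so $\taut$ restricts to a finite trace on $Q\Mc Q$. This algebra contains $\Vt$ and the admissible operator $T'=QTQ$. By induction, $r(T')^kP'=r(T)^kP'$ for $k\le d$. For $r(\la)=\la$ this is clear. For $r(\la)=(z-\la)^{-1}$ it follows from $(zQ-T')r(T)^kP'=r(T)^{k-1}P'$. Moving the last factor of a word to the front, we see that its trace is unchanged when $T$ is replaced by $T'$.

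After these replacements the functional lies in $\Kc$ by Lemma \ref{fin}. This proves the claim.

The operators $H_t=H_0+tV$, $0\le t\le1$, are admissible. For $f\in\Fc$ we can write $R_n(f;H_0,tV)=t^n\sum_iY_iA_i(t)$, a finite sum with $Y_i\in\Ic$ and $A_i$ analytic in norm. For polynomials this is clear from Proposition \ref{transfer}. For $f(\la)=(z-\la)^{-1}$ the remainder is $t^n((z-H_0)^{-1}V)^n(z-H_t)^{-1}$, and powers are obtained by differentiating in $z$. So the remainder lies in $\Ic$. By \eqref{bound}, the function $\varphi(t)=\tau(R_n(f;H_0,tV))$ is smooth, it is $O(t^n)$, and $\varphi^{(n)}(t)$ is the value of \eqref{der} for $T=H_t$. Taylor's formula gives
\[
n!\,\tau\big(R_n(f;H_0,V)\big)=\int_0^1n(1-t)^{n-1}\varphi^{(n)}(t)\,dt.
\]
As a functional of $f$, the right-hand side is a pointwise limit of convex combinations of elements of $\Kc$. Hence it lies in $\Kc$, which proves \eqref{tf} with the stated bounds. In case (i) the functions $f^{(n)}$ are dense in $C_0(\Omega)$, so $\mu_n$ is unique.
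\end{proof}

\section{Properties of spectral shift measures}\label{props}

We first enlarge the class of functions. Call $\Ic$ a \emph{$p$-Banach ideal}, $0<p\le1$, if it is complete in a quasi-norm equivalent to a $p$-norm, with $\|AYB\|_\Ic\le\|A\|\,\|Y\|_\Ic\|B\|$ and $\|Y\|\le K\|Y\|_\Ic$. By the Aoki--Rolewicz theorem, every quasi-Banach ideal is of this kind. Let $\chi(\la)=\la$ in case (iii), and $\chi(\la)=(\la-i)/(\la+i)$ in cases (i) and (ii).

\begin{prop}\label{smooth}
Assume Hypotheses \ref{hyp}, with $\Ic$ a $p$-Banach ideal. Let $f=\sum_ka_k\chi^k$, where $k\in\mathbb Z$ in case \textup{(i)} and $k\ge0$ otherwise, and suppose that $\sum_k|a_k|^p(1+|k|)^n<\infty$. Then $R_n(f;H_0,V)\in\Ic$, and \eqref{tf} holds with the measure of Theorem \ref{mt}.
\end{prop}

This class contains the Schwartz functions in case (i), and the functions holomorphic near the closed disc in case (iii). For $p=1$ it contains $C_c^{n+1}(\R)$ in case (i). So for bounded self-adjoint operators and Banach ideals, \eqref{tf} holds for all $f\in C^{n+1}(\R)$.

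\begin{proof}
The trace is bounded on $\Ic$. Otherwise there would be $Y_j\ge0$ with $\|Y_j\|_\Ic\le2^{-j}$ and $\tau(Y_j)\ge j$, and $\tau(\sum_jY_j)$ could not be finite. The multilinear map $(A_0,\dots,A_n)\mapsto A_0V\cdots VA_n$ into $\Ic$ is bounded, by the closed graph and uniform boundedness theorems.

Let $\mathbf H$ be the operator matrix of size $n+1$ with diagonal $H_0,\dots,H_0,H_0+V$, with $V$ on the superdiagonal, and with zeros elsewhere. For $f\in\Fc$, the upper right entry of $f(\mathbf H)$ is $R_n(f;H_0,V)$, as one checks on resolvents. The matrix $\chi(\mathbf H)$, and in case (i) also its inverse, is upper triangular with contractions on the diagonal. Its $(i,j)$ entry is a word with $j-i$ letters $V$. So $R_n(\chi^k;H_0,V)$ is a sum of $O(|k|^n)$ words $A_0V\cdots VA_n$ with $\prod_i\|A_i\|\le2^n$. Hence $\sum_ka_kR_n(\chi^k;H_0,V)$ converges in $\Ic$.

We also have $\sum_k|a_k|(1+|k|)^n<\infty$. The derivatives of order at most $n$ of $\chi^k$ on $\Omega$, and of $t\mapsto\chi(H_t)^k$ on $[0,1]$, are uniformly $O(|k|^n)$. So the series may be differentiated term by term, and \eqref{tf} passes to the limit.
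\end{proof}

\begin{remark}
The formula \eqref{tf} extends by linearity to all bounded traces on a $p$-Banach ideal, as considered in \cite{PSUZ}, because these are linear combinations of positive traces. We recall the standard argument. For Hermitian $\tau$ and $0\le Y\in\Ic$, put
\[
\tau_+(Y)=\sup_{0\le A\le I}\tau(AY)=\sup_{0\le Z\le Y}\tau(Z).
\]
The first expression is subadditive and the second is superadditive. Both are unitarily invariant. So $\tau_+$ and $\tau_+-\tau$ extend to positive traces.
\end{remark}

We turn to the optimality of \eqref{nsa}.

\begin{thm}\label{opt}
Let $\tau$ be a nonzero positive trace on an ideal of a properly infinite von Neumann algebra. Fix $n\ge1$ and one of the cases \textup{(ii)}, \textup{(iii)}. Suppose that every pair satisfying Hypotheses \ref{hyp} has a spectral shift measure with $\|\mu_n\|\le\frac C{n!}\tau(|V|^n)$. Then
\begin{equation}\label{low}
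C\ge\frac{2^{n-1}}n\,\max_\theta\sum_{l=0}^{n-1}\Big|\cos\Big(\theta-\frac{\pi l}n\Big)\Big|^n.
\end{equation}
In particular, $C\ge\beta_n$ if $n=1$ or $n$ is even, and $C\ge\frac n{n+1}\beta_n$ if $n$ is odd.
\end{thm}

The proof rests on two lemmas, in which $C$ is as in the theorem. The use of lacunary spectra to produce triangular truncations goes back to Davies \cite{Dav}; see \cite{CR} for higher order divided differences.

\begin{lemma}\label{lac}
For an $N\times N$ matrix $V$, let $\Delta_k$ be the sum of $V_{k_1k_2}V_{k_2k_3}\cdots V_{k_nk_1}$ over all indices with $\max_ik_i=k$. Then $\sum_k|\Delta_k|\le C\Tr(|V|^n)$.
\end{lemma}

\begin{proof}
Choose isometries $v_1,\dots,v_N\in\Bc$ with $\sum_iv_iv_i^*=I$, and write $A\otimes Y=\sum_{i,k}A_{ik}v_iYv_k^*$. Then $\tau(A\otimes Y)=\Tr(A)\tau(Y)$ for $Y\in\Ic$. Choose $D\ge0$ with $D^n\in\Ic$ and $\tau(D^n)=1$.

Let $T$ be diagonal, with entries $\la_1,\dots,\la_N$ in the interior of $\Gamma$. Apply the assumption to $T\otimes I$ and the perturbation $tV\otimes D$, divide by $t^n$, and let $t\downarrow0$. With $\Phi_n$ taken for $\sigma=\Tr$, we get
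\begin{equation}\label{test}
|\Phi_n(T,V;g)|\le C\,\|g\|_\infty\Tr(|V|^n)
\end{equation}
for $g=f^{(n)}$, $f\in\Fc$. Every bounded holomorphic $g$ on the interior of $\Gamma$ is a locally uniform limit of such functions of no larger norm. In the disc, use Fej\'er means. In the half-plane, use $p\big(\frac{\la-iy}{\la+iy}\big)\big(\frac{iy}{\la+iy}\big)^{n+1}$, with suitable polynomials $p$ and $y\to\infty$. So \eqref{test} holds for all such $g$. By \eqref{cauchy} and the Hermite--Genocchi formula,
\[
\Phi_n(T,V;g)=\sum_{k_1,\dots,k_n}V_{k_1k_2}\cdots V_{k_nk_1}\int g(t_1\la_{k_1}+\dots+t_n\la_{k_n})\,dt,
\]
where $dt$ is the uniform probability on the simplex $t_i\ge0$, $\sum_it_i=1$.

Let $L>1$. Put $w(\la)=-i\la$ in case (ii) and $w(\la)=L^{N+1}(1-\la)$ in case (iii). Then $\re w>0$ in the interior of $\Gamma$. Define $\la_k$ by $w(\la_k)=L^k$. Take a real trigonometric polynomial $\vartheta$ of period $N$ with $e^{i\vartheta(k)}\Delta_k=|\Delta_k|$ for $1\le k\le N$, and put
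\[
g(\la)=\exp\Big(i\vartheta\Big(\frac{\log w(\la)}{\log L}\Big)\Big).
\]
Since $|\im\log w|<\pi/2$, we have $\|g\|_\infty\to1$ as $L\to\infty$. Moreover, $\log(\sum_it_iL^{k_i})/\log L\to\max_ik_i$ for almost every $t$. Hence $\Phi_n(T,V;g)\to\sum_k|\Delta_k|$, and the lemma follows from \eqref{test}.
\end{proof}

Let $w_1,\dots,w_n\in L^n(\mathbb T)$, with normalized measure and indices taken modulo $n$. For $1\le l\le n$ put
\[
I_l=\int_{\mathbb T}w_{l+n-1}\,\Pi\big(w_{l+n-2}\cdots\Pi(w_{l+1}\,\Pi(w_l))\cdots\big).
\]
The $j$th projection $\Pi$, counted from the inside, is the Riesz projection onto the frequencies $>0$ if $l+j\le n$, and onto the frequencies $\ge0$ otherwise. It acts on $L^{n/j}(\mathbb T)$ with $1\le j<n$, where it is bounded by the theorem of M.~Riesz. So $I_l$ is a continuous multilinear form.

\begin{lemma}\label{toep}
For $n\ge2$ we have $n\sum_l|I_l|\le C\sum_l\|w_l\|_n^n$.
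\end{lemma}

\begin{proof}
By continuity, we may assume that the $w_l$ are trigonometric polynomials of degree at most $d$. Take a basis $e_{k,l}$, $1\le k\le N$, $1\le l\le n$, ordered lexicographically, and define
\[
Ve_{k,l}=\sum_{k'=1}^N\hat w_l(k-k')\,e_{k',l+1}.
\]
The $l$th block of $V$ is a corner of a circulant matrix of order $N+d$, whose eigenvalues are the values of $w_l$ at the roots of unity of that order. Therefore $\limsup_NN^{-1}\Tr(|V|^n)\le\sum_l\|w_l\|_n^n$.

A closed path of length $n$ for $V$ meets each value of $l$ exactly once. Fix its largest vertex $(k,l)$, and identify $e_{k',l'}$ with $z^{k-k'}$. Then $V$ acts as multiplication by the $w_{l'}$, and the condition that the other vertices precede $(k,l)$ is expressed by the projections $\Pi$. The largest vertex can occupy any of $n$ positions. Hence $\Delta_{(k,l)}=nI_l$ for $k>nd$. Apply Lemma \ref{lac}, divide by $N$, and let $N\to\infty$.
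\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
For $n=1$, use Lemma \ref{lac} with $N=1$. Let $n\ge2$. We use power functions, as Gohberg and Krupnik \cite{GK} did to bound the norm of the Riesz projection from below.

Write $z=e^{ix}$ with $|x|<\pi$, and put $s=\operatorname{sign}x$ and $\eta=\pi/(2n)$. Let $u=(1-z)^{-a}$ with $0<a<1/n$, and let $M=\|u\|_n$. All limits below are taken as $a\uparrow1/n$, so that $M\to\infty$. Since $\arg u=a(\pi s-x)/2$ and $\|x|u|^j\|_{n/j}$ stays bounded, we have
\[
u^j=|u|^je^{ij\eta s}+o(M^j)\quad\text{in }L^{n/j}\qquad(1\le j<n).
\]
Also $\Pi(u^j)=u^j+O(1)$ and $\Pi(\bar u^j)=O(1)$. For real $\gamma$ and $s=\pm1$,
\[
e^{i\gamma s}=\frac{\sin(j\eta+\gamma)\,e^{ij\eta s}+\sin(j\eta-\gamma)\,e^{-ij\eta s}}{\sin(2j\eta)}.
\]
It follows that, in $L^{n/j}$,
\begin{equation}\label{step}
\Pi\big(|u|^je^{i\gamma s}\big)=\frac{\sin(j\eta+\gamma)}{\sin(\pi j/n)}\,|u|^je^{ij\eta s}+o(M^j).
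\end{equation}

Take $w_l=|u|e^{i\gamma_ls}$ with $\gamma_l=\theta+\frac\pi2-(2l-1)\eta$ for $1\le l\le n$. For $l>n$ the same formula gives $w_l$ up to a sign, because $2n\eta=\pi$. To evaluate $I_l$, apply \eqref{step} for $j=1,\dots,n-1$ in turn, with $\gamma=\gamma_{l+j-1}+(j-1)\eta$. By H\"older's inequality the errors remain $o(M^j)$. At every step,
\[
\sin(j\eta+\gamma)=\cos\big(\theta-\pi(l-1)/n\big).
\]
The final integration, which corresponds to $j=n$, contributes the same factor, since $\int|u|^ne^{i\gamma s}=M^n\cos\gamma=M^n\sin(n\eta+\gamma)$. Using $\prod_{j=1}^{n-1}\sin(\pi j/n)=n/2^{n-1}$, we find
\[
\frac{|I_l|}{M^n}\longrightarrow\frac{2^{n-1}}n\,\Big|\cos\Big(\theta-\frac{\pi(l-1)}n\Big)\Big|^n.
\]
Since $\|w_l\|_n=M$, Lemma \ref{toep} gives \eqref{low}.

Averaging over $\theta$ yields $C\ge2^{n-1}\av|\cos\theta|^n$. For even $n$ this equals $\frac12\binom n{n/2}=\beta_n$. For odd $n$ it is at least $2^{n-1}\av\cos^{n+1}\theta=\frac n{n+1}\beta_n$.
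\end{proof}

\end{document}
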